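\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fix}{\mathrm{Fix}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem*{NoNumberTheorem}{Theorem}

\begin{document}

\title[Rotation sets with small entropy]
{On the minimum entropy of torus homeomorphisms whose rotation set contains a given convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E45. Secondary: 37E30, 37B40}
\keywords{rotation sets, topological entropy, pseudo-Anosov homeomorphisms}

\begin{abstract}
We find the best lower bound for the entropy of a torus homeomorphism in
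terms of its rotation set, up to universal constants in the value of the
bound and in the scale of the set. For large sets the minimum entropy is
the logarithm of the area, up to an additive constant. The lower bounds
come from counting periodic points of pseudo-Anosov homeomorphisms with
the Lefschetz formula and with a Markov partition.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of $\T^2=\R^2/\Z^2$ isotopic to the identity,
and let $F$ be a lift of $f$ to the plane. Its rotation set $\rho(F)$ is
compact and convex~\cite{MZ}. Llibre and MacKay~\cite{LM} proved that the
topological entropy $h(f)$ is positive as soon as $\rho(F)$ has interior.
This leaves the problem of finding how much entropy a given rotation set
forces. Lower bounds were obtained by Kwapisz~\cite{Kw93,Kw95}, notably
in terms of the inner radius of $\rho(F)$, and by Le Calvez and
Tal~\cite{LCT} using forcing theory. To our knowledge the right order of
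magnitude was not known. In this paper we determine it. For large sets, our lower bound uses the Lefschetz formula, as does the
method used by Lanneau and Thiffeault~\cite{LT} for the minimum
dilatation of braids: a small dilatation is ruled out by showing that the
traces it allows are incompatible with the periodic orbits that have to
be present.

Let $K\subset\R^2$ be a convex body (compact, convex, with interior), of
area $|K|$. We denote by $sK$ its image under the homothety of ratio $s$
centred at its centroid. The quantity we want is
\[
H(K)=\inf\{h(f)\ :\ K\subset\rho(F)\}.
\]
The \emph{denominator} of $v\in\Q^2$ is the least $m\geq1$ with
$mv\in\Z^2$. Let $q(K)$ be the least integer $q$ such that $K$ contains
\emph{two} rational points of denominator at most $q$, and set
\[
E(K)=\frac{\log\bigl(1+|K|M^3\bigr)}{M},\qquad\text{where}\qquad
M=\max\bigl(q(K),\,|K|^{-1/3}\bigr).
\]

\begin{Theorem}
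\label{theo:main}
There are universal constants $c,C,\Lambda>0$ such that, for every convex
body $K$,
\[
c\,E(\tfrac12K)\ \leq\ H(K)\ \leq\ C\,E(\Lambda K).
\]
The upper bound is achieved by a $C^\infty$ diffeomorphism. In particular
one has the following orders of magnitude as $r\to0$:
\begin{center}
\begin{tabular}{lll}
\hline
$K$ & area & $H(K)$\\
\hline
disc of radius $r$ centred at the origin & $r^2$ & $r\log(1/r)$\\
disc of radius $r$ with a fixed badly approximable centre & $r^2$ & $r^{2/3}$\\
$[-2,2]\times[-r,r]$ & $r$ & $r^{1/3}$\\
$[0,r^{-3}]\times[r,r+r^2]$ & $1/r$ & $r\log(1/r)$\\
\hline
\end{tabular}
\end{center}
\end{Theorem}

The table shows that neither the area nor the inner radius determines the
answer. The best bound that depends only on the inner radius is the
following.

\begin{Corollary}
\label{cor:disc}
If $\rho(F)$ contains a disc of radius $r\leq1/2$ then
$h(f)\geq c\,r\log(1/r)$, for a universal $c>0$. This is optimal up to
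the value of $c$.
\end{Corollary}

For large sets no multiplicative constant is lost.

\begin{Theorem}
\label{theo:large}
There are universal constants $r_0$ and $C$ such that, if $K$ contains a
disc of radius $r_0$, then
\[
\log|K|-C\ \leq\ H(K)\ \leq\ \log|K|+C.
\]
\end{Theorem}

Section~\ref{sec:prelim} collects the tools and ends with an outline of
the argument. Theorem~\ref{theo:large} is the simplest case, and is
treated first (Section~\ref{sec:large}). The lower bound of
Theorem~\ref{theo:main} is proved in Section~\ref{sec:lower}, and the
upper bound in Sections~\ref{sec:far} and~\ref{sec:near}. The table and
the corollary are checked in an appendix.

We have not tried to optimize the constants. Note also that the two sides
of Theorem~\ref{theo:main} can have different orders, when $\Lambda K$
contains rational points of small denominator that $\frac12K$ misses. We
do not describe $H$ across this transition.

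\section{Preliminaries}
\label{sec:prelim}

We refer to~\cite{FLP,Boyland} for pseudo-Anosov homeomorphisms,
to~\cite{KH} for entropy, and to~\cite{Cassels} for the geometry of
numbers.

\begin{Convention}
We write $A\lesssim B$ if $A\leq CB$ for a universal constant $C$, and
$A\asymp B$ if $A\lesssim B\lesssim A$. All homeomorphisms of $\T^2$ are
isotopic to the identity.
\end{Convention}

\subsection{Rotation sets}

The set $\rho(F)$ consists of the limits of sequences
$(F^{k_i}(x_i)-x_i)/k_i$ with $k_i\to\infty$. If $F^m(x)=x+mv$ with
$mv\in\Z^2$, then $x$ projects to a periodic point with \emph{rotation
vector} $v\in\rho(F)$.

\begin{NoNumberTheorem}[Franks~\cite{Franks}]
A rational point $v$ in the interior of $\rho(F)$ is the rotation vector
of a periodic orbit whose least period is the denominator of $v$.
\end{NoNumberTheorem}

The next statement is due to Llibre and MacKay~\cite{LM}. We recall the
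argument.

\begin{Proposition}
\label{prop:LM}
Let $v_1,\dots,v_s$ be distinct rational points in the interior of
$\rho(F)$, not all on a line, and let $n$ be the sum of their
denominators. Then there is a homeomorphism $\phi$ of $\T^2$,
pseudo-Anosov relative to $n$ marked points forming $s$ orbits, whose
dilatation satisfies $\log\lambda\leq h(f)$, and which has a lift whose
rotation set contains the $v_i$.
\end{Proposition}

\begin{proof}
Mark the orbits given by Franks' theorem, and let $\phi$ be a Thurston
representative of $f$ relative to them. The marked points keep their
rotation vectors. If $\phi$ had finite order, or if a power of $\phi$
preserved a curve essential in $\T^2$, its rotation set would lie on a
line. If $\phi$ is reducible, it therefore permutes cyclically $j$
disjoint discs, each containing at least two marked points. These points
all have the same rotation vector, whose denominator divides $j$. So they
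lie on one orbit, of period at most $j$. This is absurd, since there are
at least $2j$ of them. Hence $\phi$ is pseudo-Anosov, and it minimizes
entropy in its relative isotopy class (see~\cite{Boyland}).
\end{proof}

\subsection{Orientating double cover and the Lefschetz formula}

Let $\phi$ be as in Proposition~\ref{prop:LM}. A singularity with $d+2$
prongs has degree $d$, and on the torus the degrees add up to zero.
Singularities of degree $-1$ are marked. So the positive degrees add up
to at most $n$, and at most $2n$ points are singular or marked.

\begin{Proposition}
\label{prop:lefschetz}
For every $k\geq1$ one has $\#\Fix(\phi^k)\leq n(\lambda^k+4)$.
\end{Proposition}

\begin{proof}
We use both lifts of $\phi$, as in~\cite{LT}. Since $\phi$ is isotopic to
the identity it is not Anosov, so it has a singularity of degree $-1$.
The orientating double cover $S\to\T^2$ is thus connected. It is branched
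over the singularities of odd degree. Let $\iota$ be its involution, and
let $\tilde\phi$ be the lift of $\phi$ that preserves the orientations of
the foliations.

The $\iota$-invariant part of $H_1(S,\R)$ has dimension $2$, and
$\tilde\phi$ acts trivially on it. The anti-invariant part has dimension
at most $2n$, and there the characteristic polynomial is reciprocal with
roots of modulus at most $\lambda$. The trace $T_k$ of $\tilde\phi^k$ on
this part thus satisfies $T_k\leq n(\lambda^k+1)$, and the Lefschetz
numbers are
\[
L(\tilde\phi^k)=-T_k,\qquad L(\iota\circ\tilde\phi^k)=T_k.
\]
The two preimages of a nonsingular fixed point of $\phi^k$ are fixed
either by $\tilde\phi^k$ or by $\iota\circ\tilde\phi^k$. Let $N_+$ and
$N_-$ be the numbers of fixed points of each kind. Every fixed point of
$\iota\circ\tilde\phi^k$ has index $1$, so $2N_-\leq T_k$. A fixed point
of $\tilde\phi^k$ has index $-1$ if it is nonsingular, and at most $1$
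otherwise. There are at most $n$ singularities on $S$, so
$2N_+\leq T_k+n$. Therefore
$\#\Fix(\phi^k)\leq N_++N_-+2n\leq T_k+5n/2$.
\end{proof}

\subsection{Several periods at once}

Summing Proposition~\ref{prop:lefschetz} over $k\leq m$ costs a factor
$m$, which is too much for small rotation sets. This factor disappears if
one works with a nonnegative matrix and treats its diagonal entries
separately.

\begin{Proposition}
\label{prop:periods}
For every $m\geq1$, at most $4n\lambda^{6m}$ points are periodic under
$\phi$ with period at most~$m$.
\end{Proposition}

\begin{proof}
Puncture the singular and the marked points. The punctures form at least
two orbits, so $\phi$ has a Markov partition whose number of rectangles
is minus the Euler characteristic of the punctured
surface~\cite[Section~3]{HT}. This number is at most $2n$. Consider the
directed graph whose vertices are the rectangles, with one edge for each
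time the image of a rectangle crosses a rectangle. Its adjacency matrix
has a positive eigenvector $(\ell_i)$ for the eigenvalue $\lambda$. Thus
there is a Markov chain in which a path of length $s$ from $i$ to $j$ has
probability $\lambda^{-s}\ell_j/\ell_i$.

For each unpunctured point of period $k\leq m$, choose the germ of a
quadrant at that point. It is preserved by $\phi^{2k}$, so its itinerary
is an infinite path of period $2k$. Distinct points have distinct
itineraries. By the theorem of Fine and Wilf~\cite{FW}, two distinct
sequences of periods at most $2m$ differ within their first $4m$ terms.
Cut each itinerary at the first multiple of its period that is at least
$4m$. We obtain distinct closed paths of length at most $6m$, none of
which is an initial segment of another. Those based at a given vertex are
disjoint events of probability at least $\lambda^{-6m}$, so there are at
most $\lambda^{6m}$ of them. With the punctures, this gives at most
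$2n\lambda^{6m}+2n$ points.
\end{proof}

\subsection{Lattices}
\label{sec:lattices}

Let $x_0$ be the centroid of $K$, and let $\|\cdot\|$ be the norm on
$\R^2$ with unit ball $K-K$. This ball has area $\asymp|K|$. The set $K$
has diameter $1$. It contains the ball of radius $1/3$ about $x_0$,
because $x_0-K\subset2(K-x_0)$ in the plane. Hence points at distance
less than $1/3$ from $K$ are interior to $2K$.

We call \emph{height} the third coordinate $\xi$ on $\R^3$. A rational
point $v$ of denominator $m$ corresponds to the primitive vector
$\hat v=(mv,m)\in\Z^3$. We equip $\R^3$ with the norm
\[
\bigl|\,t(x_0,1)+(x,0)\,\bigr|=\max(|t|,\|x\|).
\]
Let $\mu_1\leq\mu_2\leq\mu_3$ be the successive minima of $\Z^3$. Then
\begin{equation}
\label{eq:minima}
\mu_1\mu_2\mu_3\asymp|K|^{-1}\qquad\text{and}\qquad q(K)\lesssim\mu_3 .
\end{equation}
The first relation is Minkowski's second theorem. For the second, take
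$a$ with $\|a\|=1$. There are lattice vectors within $3\mu_3/2$ of the
two vectors $100\mu_3(x_0\pm a/6,1)$, and they define distinct rational
points of $K$.

A lattice in a normed plane has a \emph{reduced} basis $(d,d')$: it
realizes the two successive minima, and
$|i|\,|d|+|j|\,|d'|\lesssim|id+jd'|$ for all real $i,j$. We will also use
the elementary inequality
\begin{equation}
\label{eq:monotone}
\frac{\log(2+|K|m'^3)}{m'}\lesssim\frac{\log(1+|K|m^3)}{m}
\qquad\text{if } m'\gtrsim m\gtrsim|K|^{-1/3}.
\end{equation}

\subsection{Coordinates adapted to a rational line}
\label{sec:coordinates}

Let $z$ be a primitive integer linear form on $\R^3$, let $P=\ker z$, and
let $\Gamma=P\cap\Z^3$. Set
\[
\varepsilon=\max\{z(x,0)\ :\ \|x\|\leq1\}.
\]
Assume that $z(o,1)=0$ for a point $o$ with $\|o-x_0\|\lesssim1$. Choose
$a,b$ of norm $1$ with $z(a,0)=0$ and $z(b,0)=\varepsilon$. We write the
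vectors of $\R^3$ as
\[
t\,(o,1)+\alpha\,(a,0)+\beta\,(b,0).
\]
Thus $\xi=t$ and $z=\varepsilon\beta$. Since $\|\alpha a+\beta b\|$ is at
least $|\beta|$ and at least $|\alpha|/2$, the norm of this vector is
$\asymp\max(|t|,|\alpha|,|\beta|)$, and $|\det(a,b)|\asymp|K|$.

Let $1/\nu$ be the covolume of $\Gamma$ in the coordinates $(t,\alpha)$.
The lattice $\Z^3$ is a union of translates of $\Gamma$, one in each
plane $\beta\in\varepsilon^{-1}\Z$. Therefore
\begin{equation}
\label{eq:nu}
\nu\varepsilon=|\det(a,b)|\asymp|K|.
\end{equation}
The \emph{slope} of a vector $(t,\alpha)$ of $P$ with $t>0$ is
$\sigma=\alpha/t$. Such a vector represents the point $o+\sigma a$ of the
plane.

\subsection{Outline of a proof of Theorem~\ref{theo:main}}

The steps are the following.
\begin{enumerate}
\item We mark a few periodic orbits of $f$, with periods as small as
possible, whose rotation vectors span a definite part of $K$. This gives
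a pseudo-Anosov homeomorphism $\phi$ with few singularities.
\item Franks' theorem, applied to $\phi$, produces many more periodic
points. By Proposition~\ref{prop:lefschetz} or~\ref{prop:periods}, they
are incompatible with a small dilatation.
\item For the upper bound we look at the plane $P$ spanned by the first
two minima of $\Z^3$. If it is far from the cone over $K$, two shears are
enough.
\item Otherwise we stack periodic flows in directions of $P$, and we make
two orbits cross the stack in opposite directions.
\end{enumerate}

\section{Large rotation sets}
\label{sec:large}

We prove Theorem~\ref{theo:large}. If $K$ contains a disc of radius
$r_0$, the square $[0,1]^2$ has diameter at most $1/r_0$ for the norm
$\|\cdot\|$.

Assume $K\subset\rho(F)$. Choose $a,b$ of norm $1$ with $|\det(a,b)|$
maximal, so that $\|\alpha a+\beta b\|\geq\max(|\alpha|,|\beta|)$. Round
$x_0$, $x_0+a/4$ and $x_0+b/4$ to integer points. For $r_0$ large, these
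are interior to $K$, and span a triangle containing a ball of radius
$\gtrsim1$. The number $I$ of integer points inside the triangle is then
$\gtrsim|K|$. Apply Proposition~\ref{prop:LM} to the three vertices, so
that $n=3$. By Franks' theorem $\phi$ has at least $I$ fixed points, and
Proposition~\ref{prop:lefschetz} gives
\[
e^{h(f)}\geq\lambda\geq I/3-4 .
\]
As $\lambda>1$, we get $\lambda\geq I/15\gtrsim|K|$.

Conversely, let $(d_1,d_2)$ be a reduced basis of $\Z^2$ for $\|\cdot\|$.
Then $\|d_i\|\leq1$ and $\|d_1\|\,\|d_2\|\asymp1/|K|$. In this basis $K$
lies in an integer translate of $[-L_1,L_1]\times[-L_2,L_2]$, with
integers $L_i\asymp1/\|d_i\|$. Let $F$ be the composition of the two
shears
\[
(x_1,x_2)\mapsto(x_1+L_1\cos2\pi x_2,\ x_2),\qquad
(x_1,x_2)\mapsto(x_1,\ x_2+L_2\cos2\pi x_1)
\]
and of this translation. The four points with $x_i\in\{0,1/2\}$ are fixed
on the torus, and their rotation vectors are the corners of the
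rectangle. Since $f$ preserves area it has at most one positive Lyapunov
exponent. Ruelle's inequality and the variational principle then give
$e^{h(f)}\leq\sup\|Df\|\lesssim L_1L_2\asymp|K|$.
Theorem~\ref{theo:large} is proved.

\section{The lower bound}
\label{sec:lower}

We assume $2K\subset\rho(F)$, and show that $h(f)\gtrsim E(K)$. Let
$q=q(K)$, and let $u\neq v$ be rational points of $K$ with denominators
at most $q$. The vectors $\hat u,\hat v$ have norm at most $q$.

Let $P$ be the plane spanned by $\hat u$ and a shortest nonzero vector of
$\Z^3$. If these two are parallel, take the plane spanned by $\hat u$ and
$\hat v$. We use the coordinates of Section~\ref{sec:coordinates} with
$o=u$. The lattice $\Gamma$ contains independent vectors of norms at most
$\mu_1$ and $q$. By~\eqref{eq:minima},
\begin{equation}
\label{eq:dense}
1/\nu\lesssim\mu_1q\lesssim q\,|K|^{-1/3}.
\end{equation}

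\subsection{The marked orbits}

Every vector of $\R^3$ is at distance $\lesssim q+1/\varepsilon$ from
$\Z^3$. Hence each of the four points $u\pm a/10$, $u\pm b/10$ can be
approximated by a rational point of denominator
$\lesssim q+1/\varepsilon$, with an error of at most $1/100$ in each of
the directions $a$ and $b$. These four rational points are interior to
$2K$. Their convex hull contains in its interior the points $u+\sigma a$
with $|\sigma|\leq1/30$. Proposition~\ref{prop:LM} gives a pseudo-Anosov
homeomorphism $\phi$ with
\[
n\lesssim q+1/\varepsilon\qquad\text{and}\qquad\log\lambda\leq h(f).
\]

\subsection{The forced orbits}

\begin{Lemma}
\label{lm:sieve}
If $m/q$ exceeds a universal constant, then $\Gamma$ has
$\gtrsim\nu m^2$ primitive vectors with $m/2\leq t\leq m$ and
$|\alpha|\leq m/60$.
\end{Lemma}

\begin{proof}
Let $(d,d')$ be a reduced basis of $\Gamma$. One has
$|d|\leq|d'|\leq q$ and $|d|\,|d'|\asymp1/\nu$. The region contains the
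vectors $id+jd'$ for all $(i,j)$ in a product of intervals of $I$ and $J$
consecutive integers, where $I\asymp m/|d|$, $J\asymp m/|d'|$ and
$I\geq J$. Moreover $|j|\leq C_1J$ for a universal $C_1$. The number of
these pairs that are not coprime, or have $j=0$, is at most
\[
I+\sum_{2\leq l\leq C_1J}\Bigl(\frac Il+1\Bigr)\Bigl(\frac Jl+1\Bigr)
\leq0.65\,IJ+I+2I\log(C_1J)+C_1J .
\]
This is at most $0.7\,IJ$ when $J$ is large.
\end{proof}

By Franks' theorem, each of these vectors gives a different periodic
orbit of $\phi$, with period between $m/2$ and $m$. So $\phi$ has
$\gtrsim\nu m^3$ points of period at most $m$. We compare with
Proposition~\ref{prop:periods}, and use~\eqref{eq:nu}
and~\eqref{eq:dense}:
\[
\lambda^{6m}\gtrsim\frac{\nu m^3}{q+1/\varepsilon}
\gtrsim\min\Bigl(\frac{\nu m^3}{q},\ \nu\varepsilon m^3\Bigr)
\gtrsim\min\bigl(|K|^{1/3}m,\ |K|m^3\bigr).
\]
Let $M=\max(q,|K|^{-1/3})$, and take for $m$ a large universal multiple
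of $M$. We get $\lambda^{6m}\geq2|K|^{1/3}M$, hence
$\log\lambda\gtrsim E(K)$. Replacing $K$ by $\frac12K$ proves the lower
bound of Theorem~\ref{theo:main}.

\section{The upper bound far from a rational line}
\label{sec:far}

\subsection{Suspensions}

Our examples will be return maps of flows.

\begin{Lemma}
\label{lm:suspension}
Let $X$ be a smooth vector field on $\R^3/\Z^3$ with $\xi(X)>0$. Assume
that, along any orbit segment on which the height increases by $s$, the
derivative of the flow has norm at most $C_Xe^{\theta s}$, where $C_X$
may depend on $X$. Then there is a $C^\infty$ diffeomorphism $f$ with
$h(f)\leq2\theta$, and a lift $F$, such that $v\in\rho(F)$ whenever $X$
has a closed orbit whose homology class is a multiple of $(v,1)$.
\end{Lemma}

\begin{proof}
Define $F$ by following the lifted flow from height $0$ to height $1$.
The derivative of $f^k$ is that of the flow, followed by the projection
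along $X$. So the Lipschitz constant of $f^k$ is at most
$C_X'e^{\theta k}$, and $h(f^k)$ is at most twice its logarithm.
\end{proof}

\subsection{The two cases}

From now on $P$ is the plane spanned by independent vectors of $\Z^3$ of
norms $\mu_1$ and $\mu_2$. We define $z$, $\Gamma$ and $\varepsilon$ as
in Section~\ref{sec:coordinates}, with $z(x_0,1)\geq0$. By Minkowski's
second theorem for $\Z^3$ and for $\Gamma$, the distance between the
planes $z=0$ and $z=1$ is $\asymp\mu_3$. This distance is the inverse of
the dual norm of $z$, so
\begin{equation}
\label{eq:z}
z(x_0,1)+\varepsilon\asymp1/\mu_3 .
\end{equation}
Let $\eta\leq1/2$ be a positive universal constant, to be fixed below. We
say that $K$ is \emph{far} from $P$ if
$\varepsilon\leq\eta\,z(x_0,1)$, and \emph{near} $P$ otherwise. Set
\[
\Lambda=3(1+1/\eta),\qquad M=\max\bigl(q(\Lambda K),|K|^{-1/3}\bigr),
\qquad R=\lceil|K|M^3\rceil .
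\]
Then $E(\Lambda K)\asymp\log(2R)/M$. The definition of $q(\Lambda K)$
and~\eqref{eq:minima} give
\begin{equation}
\label{eq:M}
\mu_2\leq\Lambda M\qquad\text{and}\qquad\mu_3\gtrsim M .
\end{equation}

\subsection{The far case}

Here $z(x_0,1)\asymp1/\mu_3$. For $x\in K$ the vector $(x,1)/z(x,1)$ lies
in the plane $z=1$ and has norm $\lesssim\mu_3$. Let $(d_1,d_2)$ be a
reduced basis of $\Gamma$, and let $d_3\in\Z^3$ satisfy $z(d_3)=1$ and
$|d_3|\lesssim\mu_3$. All the above vectors lie in the parallelogram with
vertices $d_3\pm L_1d_1\pm L_2d_2$, for some integers
$L_i\asymp\mu_3/\mu_i$.

Let $(x_1,x_2,z)$ be the coordinates in the basis $(d_1,d_2,d_3)$ of
$\Z^3$. Fix smooth functions $\kappa_1,\kappa_2$ on $\R/\Z$, of integral
$1$, supported in disjoint subintervals of $(0,1)$. Set
\[
X=d_3+\kappa_1(z)L_1\cos(2\pi x_2)\,d_1+\kappa_2(z)L_2\cos(2\pi x_1)\,d_2 .
\]
Then $z(X)=1$ and $|X|\lesssim\mu_3$, with a constant independent of
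$\eta$. Hence
\[
|1-\xi(X)\,z(x_0,1)|\leq\varepsilon|X|\lesssim\eta .
\]
We fix $\eta$ so that the left-hand side is at most $1/2$. Then
$\xi(X)\asymp\mu_3$.

The return map to $z=0$ is the composition of two shears, as in
Section~\ref{sec:large}. So $X$ has closed orbits in the four classes
$d_3\pm L_1d_1\pm L_2d_2$. In each unit of time the derivative grows by a
factor $\lesssim L_1L_2\asymp|K|\mu_3^3$. Lemma~\ref{lm:suspension} gives
$f$ with $K\subset\rho(F)$ and
\[
h(f)\lesssim\frac{\log(2+|K|\mu_3^3)}{\mu_3}\lesssim E(\Lambda K),
\]
by~\eqref{eq:monotone} and~\eqref{eq:M}. This settles the far case.

\section{The upper bound near a rational line}
\label{sec:near}

We now assume that $K$ is near $P$. There is a point $o$ with $z(o,1)=0$
and $\|o-x_0\|\leq1/\eta$, so we can use the coordinates of
Section~\ref{sec:coordinates}. By the choice of $\Lambda$,
\begin{equation}
\label{eq:inclusions}
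K\subset\{o+\alpha a+\beta b:\ |\alpha|,|\beta|\leq\Lambda\},\qquad
\{o+\sigma a:\ |\sigma|\leq1\}\subset\Lambda K .
\end{equation}
Set $N=\nu M^2$. From~\eqref{eq:nu}, \eqref{eq:z} and~\eqref{eq:M} we get
\begin{equation}
\label{eq:N}
\varepsilon M\lesssim1\qquad\text{and}\qquad\varepsilon MN\asymp R .
\end{equation}
The construction is inspired by Chirikov's picture of transport through
overlapping resonances~\cite{Chirikov}. We first choose the resonances.

\subsection{Chains}

\begin{Definition}
A \emph{chain} at scale $M'$ is a sequence $e_0,\dots,e_k$ of vectors of
$\Gamma$, with heights $t_0,\dots,t_k$, such that
\begin{enumerate}
\item $e_j=\pm e_{j-1}+J_jd_j$ for $j\geq1$, where $J_j\geq1$ is an
integer and $(e_{j-1},d_j)$ is a basis of $\Gamma$;
\item $t_j\geq M'$ for all $j$, $t_0,t_k\leq3M'$, and
$1/8\leq t_j/t_{j-1}\leq8$.
\end{enumerate}
Its \emph{length} is $T=\sum_jt_j$, and its \emph{rate} is
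$\theta=\max_j\log(2J_j)/t_j$.
\end{Definition}

A chain read backwards is again a chain, with the same integers $J_j$ and
a comparable rate. The following lemma lets a chain pass a vector of
small height.

\begin{Lemma}
\label{lm:crossing}
Let $(g,d)$ be a basis of $\Gamma$, and let $g'=Ad-g$ with $A\geq1$ an
integer. Assume that $g$ and $g'$ have heights in $[M',2M']$. Then there
is a chain at scale $M'$ from $g$ to $g'$, with slopes between those of
$g$ and $g'$, such that
\[
\theta\lesssim\log(2R)/M'\qquad\text{and}\qquad T\lesssim M'(1+A/R).
\]
\end{Lemma}

\begin{proof}
The height of $d$ lies in $[2M'/A,4M'/A]$. For $i\geq0$, the heights of
$g+id$ and $g'+id$ thus lie between $M'(1+i/A)$ and $4M'(1+i/A)$. Their
slopes lie between those of $g$ and $g'$.

Let $L\geq0$ be the least integer with $4^L\geq A/R$, and let
$i_*=(2^L-1)A$. We go from $g$ to $g+i_*d$ in stages $l=0,\dots,L-1$.
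During stage $l$ the integer $i$ increases from $(2^l-1)A$ to
$(2^{l+1}-1)A$, by steps of size at most $8^lR$. This requires at most
$2\cdot4^{-l}A/R$ steps, at heights $\asymp2^lM'$. Next we jump to
\[
g'+i_*d=-(g+i_*d)+(A+2i_*)d ,
\]
and we come down to $g'$ in the same way. The jump has
$J\leq2^{L+1}A\leq2\cdot8^LR$ and takes place at height $\asymp2^LM'$.
Hence
\[
\theta\lesssim\max_{l\geq0}\frac{\log(4\cdot8^lR)}{2^lM'},\qquad
T\lesssim M'\Bigl(2^L+\sum_{l\geq0}2^{-l}\frac AR\Bigr).
\]
Since $2^L\lesssim1+A/R$, the lemma is proved.
\end{proof}

\begin{Proposition}
\label{prop:chain}
There is a chain whose slopes are universally bounded, whose first slope
is at most $-2\Lambda$, whose last slope is at least $2\Lambda$, and such
that
\[
\theta\lesssim\log(2R)/M\qquad\text{and}\qquad T\lesssim M(1+N/R).
\]
\end{Proposition}

\begin{proof}
Two vectors of heights $t,t'$ and slopes $\sigma,\sigma'$ have
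determinant $\pm\nu tt'(\sigma-\sigma')$ with respect to $\Gamma$. Let
$N_0$ be a large universal constant.
\medskip

\emph{First case: $R=1$ or $N\leq N_0$.} Let $M'$ be a large universal
multiple of $M$. List by increasing slope the primitive vectors
$w_0,\dots,w_{s+1}$ of $\Gamma$ with height in $(0,M']$ and slope in
$[-3\Lambda,3\Lambda]$. Since $\mu_2\lesssim M$, at least two of them
have slope below $-2\Lambda$, and at least two above $2\Lambda$.

As in a Farey sequence, $(w_i,w_{i+1})$ is a basis of $\Gamma$, because
the triangle $0,w_i,w_{i+1}$ contains no other lattice point. The vector
$g_i=w_i+w_{i+1}$ is not in the list, so its height lies in $(M',2M']$.
Also $g_{i-1}+g_i=A_iw_i$, where $A_i$ is the absolute value of the
determinant of $g_{i-1}$ and $g_i$. Summing the differences of slopes
gives $\sum A_i\leq24\Lambda\nu M'^2\lesssim N$. We join each $g_{i-1}$
to $g_i$ by Lemma~\ref{lm:crossing}. The total length is $\lesssim MN$,
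and in the present case $N\lesssim1+N/R$.
\medskip

We may now assume $R>1$ and $N>N_0$. Then $M=q(\Lambda K)$.
By~\eqref{eq:inclusions}, $\Gamma$ does not contain two independent
vectors with heights in $(0,M)$ and slopes in $[-1,1]$. This forces
$\mu_2\gtrsim M$, so that $\mu_2\asymp M$ and $\mu_1\asymp M/N$. Let
$d=(t_d,\alpha_d)$ be a shortest vector of $\Gamma$, with $t_d\geq0$.
The vectors that form a basis with $d$ are the lattice points of the two
lines
\[
\nu(t\alpha_d-\alpha t_d)=\pm1 .
\]

\emph{Second case: $|\alpha_d|\geq6\Lambda t_d$.} Set
$M'=2/(3\nu|\alpha_d|)\asymp M$. One of the two lines meets every ray of
slope $|\sigma|\leq3\Lambda$, at the height
$1/(\nu|\alpha_d-\sigma t_d|)\in[M',3M']$. This part of the line contains
$\lesssim N$ lattice points. Since $N$ is large, it contains one of slope
below $-2\Lambda$ and one of slope above $2\Lambda$. We go from the first
to the second by steps $\pm Jd$ with $J\leq R$. This takes
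$\lesssim1+N/R$ steps.
\medskip

\emph{Third case: $|\alpha_d|<6\Lambda t_d$.} Then $t_d\asymp M/N$. Set
$M'=1/(16\Lambda\nu t_d)\asymp M$. Since $N$ is large, $t_d\leq M'$, and
the two lines contain lattice points $g$ and $g'$ with heights in
$[M',2M']$. Their slopes lie on either side of the slope of $d$, at
distances between $8\Lambda$ and $16\Lambda$. One has $g+g'=Ad$ with
$A\asymp N$, and Lemma~\ref{lm:crossing} applies.
\end{proof}

\subsection{The flow associated with a chain}

\begin{Proposition}
\label{prop:flow}
Consider a chain of length $T$ and rate $\theta$, with slopes
$\sigma_0,\dots,\sigma_k$ and $\sigma_0\neq\sigma_k$. For every integer
$D\geq1$ there is a $C^\infty$ diffeomorphism $f$ with
$h(f)\lesssim D\theta$, such that $\rho(F)$ contains the points
$o+\sigma_ja$ and two points $o+\alpha_\pm a\pm\beta_\pm b$, where
\[
|\alpha_\pm|\leq\max_j|\sigma_j|\qquad\text{and}\qquad
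\beta_\pm\gtrsim D/(\varepsilon T).
\]
\end{Proposition}

\begin{proof}
We first take $D=1$. Run through the chain back and forth $300$ times.
This gives a cyclic sequence $(e_j)$, $j\in\Z/p\Z$, with $p=600k$. We
keep the notation $t_j$, $J_j$, $d_j$. Let $\chi_j$ be a primitive
integer linear form on $\Gamma$ with $\chi_j(e_j)=0$.
\medskip

\emph{Step 1: a closed polygon in $P/\Gamma$.} For each $j$ there are a
point $r_j\in P/\Gamma$ and an integer linear form $\psi_j$ on $\Gamma$
such that
\[
\chi_{j-1}(r_j)=\chi_j(r_j)=\tfrac12,\qquad
\psi_j(r_j)\in[\tfrac13,\tfrac12]\pmod1,\qquad
|\psi_j(e_{j-1})|,\ |\psi_j(e_j)|\leq1 .
\]
Indeed, let $(\psi,\chi)$ be the basis dual to $(e_{j-1},d_j)$. Up to
sign $\chi_{j-1}=\chi$ and $\chi_j=\pm\chi-J_j\psi$. Take
$r_j=\frac12d_j+J_j^{-1}\lfloor J_j/2\rfloor e_{j-1}$, with $\psi_j=\psi$
if $J_j\geq2$ and $\psi_j=\chi$ if $J_j=1$.

Both $r_j$ and $r_{j+1}$ lie on the circle $\chi_j=\frac12$. So
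$r_{j+1}=r_j+s_je_j$ in $P/\Gamma$ for some $s_j\in[1,2)$. The vector
$G=\frac12\sum_js_je_j$ satisfies $2G\in\Gamma$.

We now round the corners. Fix a smooth nondecreasing function $\kappa$,
equal to $0$ on $(-\infty,-0.2]$, with $\kappa(y)+\kappa(-y)=1$. Define
\[
Y(y)=(1-\kappa(y-j))\,e_{j-1}+\kappa(y-j)\,e_j\qquad
\text{for }|y-j|\leq\tfrac12 .
\]
Let $\tau\geq1/100$ be a smooth $p$-periodic function, with universally
bounded $C^1$ norm, equal to $1/100$ within $0.4$ of the integers, and
such that $\int_j^{j+1}2\tau=s_j$. By the symmetry of $\kappa$, the
equation $r'=2\tau Y$ has a $p$-periodic solution $r(y)\in P/\Gamma$ that
runs along the $j$-th side of the polygon for $y\in[j+0.2,j+0.8]$ and
satisfies $r(j+0.2)=r_j+e_j/250$. Thus
\begin{equation}
\label{eq:separation}
\chi_j(r(y))=\tfrac12\ \text{ on }[j+0.2,j+0.8],\qquad
\psi_j(r(y))\in[\tfrac14,\tfrac34]\ \text{ on }[j-0.4,j+0.4].
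\end{equation}
Set $w_+(y)=\int_0^y\tau Y$ and $w_-=w_+-r$, for a lift of $r$ to $P$.
Then $w_\pm'=\pm\tau Y$ and $w_\pm(y+p)=w_\pm(y)\pm G$.
\medskip

\emph{Step 2: the vector field.} Since $e_0$ and $e_k$ are independent,
we can choose $|s|,|s'|\leq\frac12$ so that the vector
\[
V=\varepsilon^{-1}(b,0)+se_0+s'e_k
\]
satisfies $G+V\in\Z^3$. As $z(V)=1$, the lattice $\Z^3$ is generated by
$\Gamma$ and $G+V$. Write the points of $\R^3$ as $w+(y/p)V$ with
$w\in P$. The translation by $G+V$ is $(w,y)\mapsto(w+G,y+p)$.

Fix a smooth function $B:\R/\Z\to[-1,1]$ with $B(0)=1$ and $B=-1$ on
$[\frac14,\frac34]$. Set
\[
\omega(w,y)=\frac1{\tau(y)}\times
\begin{cases}
B\bigl(\psi_j(w-w_+(y))\bigr)&\text{if }|y-j|\leq0.3,\\
B\bigl(\chi_j(w-w_+(y))\bigr)&\text{if }y\in[j+0.4,j+0.6].
\end{cases}
\]
On the remaining intervals we take a convex combination of the two
adjacent formulas, using a fixed smooth partition of unity in $y$. Let
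$X$ be the vector field
\[
\dot w=Y(y),\qquad\dot y=\omega(w,y).
\]
It is $\Z^3$-periodic. Since $|\omega|\leq100$, $|\xi(V)|\leq3M'$ and
$p\geq600$, one has
\[
\xi(X)\geq\xi(Y(y))-M'/2\geq\xi(Y(y))/2 .
\]

\emph{Step 3: closed orbits.} At the level $y=j+\frac12$, a zero of $B$
gives a closed orbit in the class $e_j$. By~\eqref{eq:separation},
$\omega=\pm1/\tau$ on the curve $w=w_\pm(y)$. These two curves are
therefore closed orbits, in the classes $G\pm V$. Now $G\pm V$ is the sum
of $\pm\varepsilon^{-1}(b,0)$ and of a nonnegative combination of the
$e_j$, of height $\asymp T$. This gives the required rotation vectors.
\medskip

\emph{Step 4: the derivative.} For $y\in[j,j+1)$ we measure tangent
vectors with the norm
\[
|(\delta w,\delta y)|_j=|\delta y|+|\chi_j(\delta w)|+|\xi(\delta w)|/t_j .
\]
Let $u_j\in P$ satisfy $\xi(u_j)=0$ and $\chi_j(u_j)=1$. On $P$ our norm
is the $\ell^1$ norm in the basis $(e_j,u_j)$, and
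\[
e_{j-1}=\frac{t_{j-1}}{t_j}\,e_j\pm J_ju_j,\qquad
u_{j-1}=\pm\frac{t_j}{t_{j-1}}\,u_j .
\]
Hence the norms $|\cdot|_{j-1}$ and $|\cdot|_j$ differ by a factor
$\lesssim J_j$. Since $|\psi_j(e_{j-1})|,|\psi_j(e_j)|\leq1$, the same
formulas show that $\psi_j$ is universally bounded for both norms. Also
$|\partial\omega/\partial y|\lesssim1$, because $\psi_j(Y)$ and
$\chi_j(Y)$ are at most $1$ in absolute value wherever these forms are
used.

Cut an orbit into pieces of duration $1/2000$. As $|\dot y|\leq100$, each
piece stays in one of the following two kinds of zones.
\begin{itemize}
\item \emph{The zone $j+0.2<y<j+0.8$.} Here $Y$ is constant, and so is
$\delta w$. The function $\omega$ depends on $w$ only through $\psi_j$,
$\chi_j$ and $\psi_{j+1}$. So the norm grows by a factor $\lesssim1$.
\item \emph{The zone $|y-j|<0.3$.} Here $\omega$ depends on $w$ only
through $\psi_j$. The pair $(\psi_j(\delta w),\delta y)$ therefore obeys
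a closed linear system with universally bounded coefficients, and grows
by a factor $\lesssim1$. Next,
$\delta\dot w=\kappa'(y-j)\,\delta y\,(e_j-e_{j-1})$ and
$|e_j-e_{j-1}|_j\lesssim J_j$. Allowing for a change of norm at both
ends, the norm grows by a factor $\lesssim J_j^3$.
\end{itemize}
In both cases the height increases by $\gtrsim t_j$ along the piece. So
Lemma~\ref{lm:suspension} applies with an exponent $\lesssim\theta$.
\medskip

\emph{Step 5: general $D$.} Carry out the same construction with the
lattices $D^{-1}\Gamma$ and $\Z^3+D^{-1}\Gamma$ in place of $\Gamma$ and
$\Z^3$, and with the chain $(e_j/D)$. The form $z$ and the number
$\varepsilon$ do not change. The length becomes $T/D$ and the rate
$D\theta$. The resulting vector field is in particular $\Z^3$-periodic,
and its closed orbits lift to closed orbits of $\R^3/\Z^3$ in
proportional classes. Lemma~\ref{lm:suspension} concludes the proof.
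\end{proof}

\subsection{End of the proof}

Take the chain of Proposition~\ref{prop:chain}. By~\eqref{eq:N},
\[
\varepsilon T\lesssim\varepsilon M+\varepsilon MN/R\lesssim1 .
\]
Proposition~\ref{prop:flow} then gives a rotation set that contains the
segment $\{o+\sigma a:|\sigma|\leq2\Lambda\}$, and two points
$o+\alpha_\pm a\pm\beta_\pm b$ with $|\alpha_\pm|\lesssim1$ and
$\beta_\pm\gtrsim D$. If $D$ is a large enough universal constant, their
convex hull contains the parallelogram $|\alpha|,|\beta|\leq\Lambda$,
hence $K$ by~\eqref{eq:inclusions}. The entropy satisfies
$h(f)\lesssim\log(2R)/M\asymp E(\Lambda K)$. This proves the upper bound
of Theorem~\ref{theo:main}.

\appendix

\section{Minimum entropy for discs and rectangles}

We check the table of Theorem~\ref{theo:main}. In each case $r$ is small,
and the estimates hold both for $\frac12K$ and for $\Lambda K$.

\subsection{Discs}

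Any disc of radius $r\leq1/2$ contains two rational points with a common
denominator $\lesssim1/r$. So $M\lesssim1/r$, and~\eqref{eq:monotone}
gives $E\gtrsim r\log(1/r)$. If the disc is centred at the origin, its
nonzero rational points have denominators at least $1/r$. Then
$M\asymp1/r$ and $E\asymp r\log(1/r)$. This proves the first line of the
table and Corollary~\ref{cor:disc}.

Suppose now that the centre $v$ is badly approximable, that is, the
distance from $mv$ to $\Z^2$ is at least $c_vm^{-1/2}$ for all $m\geq1$,
with $c_v>0$. With constants depending on $v$, this gives
$\mu_1\gtrsim r^{-2/3}$. By~\eqref{eq:minima},
$q\lesssim\mu_3\lesssim r^{-2/3}$. Hence $M\asymp r^{-2/3}$ and
$E\asymp r^{2/3}$.

\subsection{Rectangles}

For $[-2,2]\times[-r,r]$ one has $q=1$, so $M\asymp r^{-1/3}$ and
$E\asymp r^{1/3}$.

For $[0,r^{-3}]\times[r,r+r^2]$ the second coordinate is $\asymp r$, so
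$q\gtrsim1/r$. On the other hand the numbers $10/m$ are spaced about
$r^2/10$ apart near $r$, so $q\lesssim1/r$. The area is $\asymp1/r$.
Hence $M\asymp1/r$ and $E\asymp r\log(1/r)$.

\end{document}
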